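\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}

\title{Galois envelope of a polarized endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The \emph{$\D$-envelope}, or \emph{Galois envelope}, which B.~Malgrange \cite{Ma} attaches to a rational dynamical system is the pseudogroup of local transformations that preserve all its rational differential invariants. There are two degrees of smallness for it:
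\begin{itemize}
\item it is \emph{non-trivial} if it satisfies at least one non-zero equation;
\item it is \emph{of finite type} if its elements depend on finitely many parameters.
\end{itemize}
G.~Casale \cite{Ca} proved that a rational map of $\PP^1$ of degree at least two has a non-trivial envelope exactly when it is a monomial, Chebyshev or Latt\`es map. He left open the case of higher dimension, where the two conditions differ.

We characterize both conditions in every dimension, for all polarized endomorphisms. These include all the holomorphic endomorphisms of $\PP^n$ of degree at least two.

\begin{maintheorem}
Let $f$ be a polarized endomorphism of a normal complex projective variety $X$.
\begin{enumerate}
\item[(a)] The $\D$-envelope of $f$ is non-trivial if and only if $f$ is virtually fibred or exceptional.
\item[(b)] The $\D$-envelope of $f$ is of finite type if and only if $f$ is exceptional.
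\end{enumerate}
\end{maintheorem}

The two families are defined in the first section, and the envelope in the second. Up to an iterate and a finite cover, a virtually fibred map preserves a non-trivial rational fibration, and an exceptional map is an endomorphism of a principal $(\CC^*)^r$-bundle over an abelian variety. A curve has no non-trivial fibration, so Casale's theorem is the case $X=\PP^1$. In dimension at least two, we deduce that non-triviality is always detected at order one, and that a very general endomorphism of $\PP^n$ has no non-constant differential invariant. We also extend to several variables Ritt's theorem \cite{Ri} on the differential transcendence of Poincar\'e functions.

The earlier results in higher dimension that we know of start from an invariant object of a prescribed kind. Invariant foliations and webs on surfaces are classified in \cite{DJ,FP1,FP2}, and invariant foliations of codimension one are studied in \cite{LPRT}. Commuting endomorphisms are treated by Dinh and Sibony \cite{DS} and by Ji, Song and Xie \cite[\S5]{JSX}. The latter obtain the same torus bundles, and we borrow the word ``exceptional'' from them. Moraga, Y\'a\~nez and Yeong \cite{MYY} obtain toric fibrations over abelian varieties from an invariant log Calabi--Yau pair, when $X$ is of klt type. Our Proposition~\ref{unif} is a variant of their theorem, which we prove without that hypothesis. What is new here is that an arbitrary differential invariant, of arbitrary order, forces $f$ into one of the two families.

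\section{Background on polarized dynamics}

Varieties are complex and irreducible. Throughout, $X$ is normal and projective of dimension $n\geq1$, and $f:X\to X$ is a \emph{polarized} morphism: $f^*H\simeq H^{\otimes d}$ for an ample line bundle $H$ and an integer $d\geq2$. Then $f$ is finite of degree $d^n$. For a Weil divisor $E$ put $\deg E=E\cdot H^{n-1}$, so that $\deg f^*E=d\deg E$.

\begin{theorem}[\cite{BD,Gu,DNT}]\label{rep}
Every dense Zariski open subset of $X_{\rm reg}$ contains a repelling periodic point.
\end{theorem}

Indeed, on a resolution of $X$ the dynamical degrees of $f$ are $1,d,\dots,d^n$. When the last dynamical degree exceeds the others, repelling periodic points equidistribute towards a measure that gives no mass to proper subvarieties \cite{DNT}. An invariant function that is regular at a repelling point is constant near it. Hence $f$ has no non-constant invariant rational function.

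The next lemma is proved by an argument of Ueda \cite{Ue}.

\begin{lemma}\label{normal}
Let $\psi$ be a holomorphic map from a ball $\Omega$ to $X$. The holomorphic maps $\chi:\Omega\to X$ such that $f^a\circ\chi=f^b\circ\psi$ for some $a\geq b\geq0$ form a normal family.
\end{lemma}

\begin{proof}
Take $H$ very ample, and let $\widehat X$ be the affine cone over $X$ minus its vertex. Lift $f$ to a map $F:\widehat X\to\widehat X$, homogeneous of degree $d$. The function $G=\lim d^{-m}\log\|F^m\|$ satisfies $G\circ F=d\cdot G$, and $G-\log\|\cdot\|$ is bounded. Fix a lift $\hat\psi:\Omega\to\widehat X$ of $\psi$. Since units on $\Omega$ have $d^a$-th roots, $\chi$ has a lift with $F^a\circ\hat\chi=F^b\circ\hat\psi$. Then $G\circ\hat\chi=d^{b-a}G\circ\hat\psi$. So the functions $\log\|\hat\chi\|$ are locally uniformly bounded, and Montel's theorem applies.
\end{proof}

For a prime divisor $E$, let $e_m(E)$ be the ramification index of $f^m$ along $E$. Suppose that the backward orbit of $E$ consists of finitely many prime divisors. Their sets of preimages are non-empty and disjoint, so $f^{-1}$ permutes them. Comparing degrees gives $(f^m)^*E=d^mE$ for some $m\geq1$. Each such cycle contains a ramified divisor, so there are finitely many such $E$. We denote their union by $B$. It satisfies $f^{-1}(B)=B$.

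\begin{definition}
The map $f$ is \emph{parabolic} if there are positive integers $\nu(E)$, indexed by the prime divisors $E\not\subset B$ and equal to $1$ for all but finitely many $E$, such that
$$\nu(f(E))=e_1(E)\,\nu(E).$$
\end{definition}

On $\PP^1$ this says that the Thurston orbifold of $f$ is parabolic.

A \emph{lift} of $f$ is an endomorphism $g$ of a normal variety $X'$, with a finite surjective morphism $\pi:X'\to X$ such that $\pi\circ g=f^m\circ\pi$ for some $m\geq1$. It is polarized by $\pi^*H$, and a lift of $g$ is a lift of $f$. Any extension of $(f^m)^*$ to an endomorphism of a finite extension of $\CC(X)$ gives a lift, by normalization. We can now describe the two families.

\medskip
\noindent\textbf{Virtually fibred maps.} The map $f$ is \emph{fibred} if $f^*$ maps into itself a subfield of $\CC(X)$ of transcendence degree strictly between $0$ and $n$. Equivalently, $\rho\circ f=h\circ\rho$ for dominant rational maps $\rho:X\dashrightarrow S$ and $h:S\dashrightarrow S$, with $0<\dim S<n$. It is \emph{virtually fibred} if it has a fibred lift. The symmetric square of a rational map of $\PP^1$ is an example on $\PP^2$.

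\medskip
\noindent\textbf{Exceptional maps.} The map $f$ is \emph{exceptional} if it has a lift $(X',g)$, with a dense Zariski open set $Y=g^{-1}(Y)$, of the following form. There are a principal $(\CC^*)^r$-bundle $\alpha:Y\to A$ over an abelian variety, an isogeny $g_A$ of $A$ and an integer $\delta\geq2$ such that
$$\alpha\circ g=g_A\circ\alpha,\qquad g(t\cdot y)=t^\delta\cdot g(y).$$
We allow $r=0$ or $A=0$. On $\PP^1$, the case $A=0$ gives the maps $z^{\pm d}$ and the Chebyshev polynomials up to sign, and the case $r=0$ gives the Latt\`es maps \cite{Mi}. The homogeneous lift to $\CC^2\subset\PP^2$ of a Latt\`es map has $r=\dim A=1$.

\section{Background on the $\D$-envelope}

We use the definition by differential invariants, as in \cite[\S4.1]{CR}. The contents of this section are standard.

\subsection{Frames and differential invariants}

Let $R_kX$ be the variety of $k$-jets of local biholomorphisms $(\CC^n,0)\to X_{\rm reg}$. It is a principal bundle under the group $L_k$ of $k$-jets of automorphisms of $(\CC^n,0)$. Composition with $f$ defines an equivariant rational self-map $R_kf$, and a local vector field $v$ has a prolongation $R_kv$. The total derivatives $D_i:\CC(R_kX)\to\CC(R_{k+1}X)$ commute with these prolongations.

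\begin{definition}
Let $K_k=K_k(f)$ be the field of rational functions on $R_kX$ that are invariant under $R_kf$. The \emph{$\D$-envelope} of $f$ is the $\D$-groupoid defined by the equations $h\circ R_k\theta=h$ on a local biholomorphism $\theta$, for all $k$ and all $h\in K_k$. It is \emph{trivial} if $K_k=\CC$ for all $k$. It is \emph{of finite type} if $\dim R_kX-\operatorname{trdeg}K_k$ is bounded.
\end{definition}

\begin{lemma}\label{lift}
If $g$ is a lift of $f$, then $K_k(g)$ is an algebraic extension of $K_k(f)$.
\end{lemma}

\begin{proof}
Let $P$ be the minimal polynomial of $h\in K_k(g)$ over $\CC(R_kX)$. Then $(f^m)^*P$ is monic, of the same degree, and vanishes at $h$. So the coefficients of $P$ lie in $K_k(f^m)$. For $c\in K_k(f^m)$, the symmetric functions of $c,f^*c,\dots,(f^{m-1})^*c$ lie in $K_k(f)$.
\end{proof}

\subsection{The isotropy groups}

The field $K_k$ is finitely generated and stable under $L_k$, and $K_k^{L_k}=K_0=\CC$. By Weil's regularization theorem and Rosenlicht's theorem on generic orbits \cite{PV}, it is the function field of a homogeneous space $G_k\backslash L_k$. The corresponding rational map is equivariant, so its domain of definition is $L_k$-stable. We obtain a dense Zariski open set $U_k\subset X_{\rm reg}$ and an equivariant morphism
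$$\sigma_k:R_kU_k\to G_k\backslash L_k,\qquad \sigma_k\circ R_kf=\sigma_k .$$
The fibre $P_k$ over the base point is a principal $G_k$-bundle on $U_k$. Changing the base point conjugates $G_k$.

The field $K_k$ is the fixed field of $\ker(L_{k+1}\to L_k)$ in $K_{k+1}$. So, for compatible base points, $G_{k+1}$ maps onto $G_k$. The envelope is trivial if and only if $G_k=L_k$ for all $k$. It is of finite type if and only if $\dim G_k$ is bounded.

\subsection{Vector fields of the envelope}

A local holomorphic vector field $v$ is a \emph{Killing field} if $R_kv\cdot h=0$ for all $k$ and all $h\in K_k$.

\begin{lemma}\label{killing}
If the envelope is of finite type, there is a dense Zariski open set $U\subset X_{\rm reg}$ with the following property. On any polydisc in $U$, every germ of Killing field extends holomorphically to the polydisc, and the Killing fields span each tangent space.
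\end{lemma}

\begin{proof}
The $k$-jets of vector fields whose prolongation is tangent to the fibres of $\sigma_k$ form a vector bundle $\mathcal E_k=TP_k/G_k$ on $U_k$, of rank $n+\dim G_k$. Generically, $\mathcal E_{k+1}$ maps onto $\mathcal E_k$, and $\mathcal E_0=TX$.

Take \'etale coordinates $x_1,\dots,x_n$ on a Zariski open set, and let $s_k$ be the section of $R_kX$ that they define. For $h\in K_k$ regular at the generic point of this section, $\ell_h(v)=(R_kv\cdot h)\circ s_k$ is a linear differential operator in $v$ with rational coefficients. These operators span the annihilator $I_k$ of $\mathcal E_k$ over $\CC(X)$. As $\partial_i\circ\ell_h=\ell_{D_ih}$, the union $I=\bigcup I_k$ is a left $\CC(X)[\partial_1,\dots,\partial_n]$-module.

Consider the quotient by $I$ of the module of all linear differential operators in $v$. Its dimension over $\CC(X)$ is $\lim(n+\dim G_k)$, which is finite, and the components $v_1,\dots,v_n$ are linearly independent in it. Over a small enough Zariski open set $U$, it is a vector bundle with a flat connection, in which the $v_i$ are pointwise independent. Its solutions are the Killing fields, and the Frobenius theorem concludes.
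\end{proof}

\section{The envelopes of non-parabolic maps}

In dimension one the possible groupoids form a short list, which is the starting point of \cite{Ca}. The following theorem takes the place of that list. It is in the spirit of Cartan's classification of irreducible pseudogroups, which we do not use.

\begin{theorem}\label{list}
Suppose that $f$ is not parabolic. Then its envelope is not of finite type. If moreover the identity component $G_1^\circ$ acts irreducibly on $\CC^n$, then the envelope is trivial.
\end{theorem}

The proof rests on the fact that the envelope of such a map contains a fractional power.

\begin{lemma}\label{power}
Suppose that $f$ is not parabolic, and let $U\subset X_{\rm reg}$ be a dense Zariski open set. There are two coordinate polydiscs in $U$, centred at $0\in\CC\times\CC^{n-1}$, and a rational number $s>1$ with the following property. The map
$$\theta(u,y)=(u^s,y),$$
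from a sector $|\arg u|<\varepsilon$ of the first polydisc to the second, preserves all the differential invariants of $f$.
\end{lemma}

\begin{proof}
Suppose that $e_m(E)=e_{m'}(E')$ whenever $E$ and $E'$ meet $U$ and $f^m(E)=f^{m'}(E')$, with $m,m'\geq0$. A prime divisor $F\not\subset B$ has an infinite backward orbit, so $F=f^m(E)$ for some $E$ meeting $U$. Then $\nu(F)=e_m(E)$ is well defined, it equals $1$ if $F$ meets $U$, and $\nu(f(F))=e_1(F)\nu(F)$. So $f$ would be parabolic.

Hence there are $E,E'$ meeting $U$, with $F=f^m(E)=f^{m'}(E')$ and $e=e_m(E)>e'=e_{m'}(E')$. Choose coordinates $(x,y)$ at a general point of $F=\{x=0\}$. At preimages of this point in $E\cap U$ and in $E'\cap U$, there are coordinates in which $f^m=(u^e,y)$ and $f^{m'}=(u^{e'},y)$ respectively. For $s=e/e'$ we have $f^{m'}\circ\theta=f^m$, so $\theta$ preserves the invariants.
\end{proof}

\begin{lemma}\label{proj}
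An irreducible Lie subalgebra $\g\subset\mathfrak{gl}_n(\CC)$ that contains a projector of rank one is equal to $\mathfrak{gl}_n(\CC)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the image of the projector and $V$ its kernel. Its adjoint action splits $\g$ as $\g_-\oplus\g_0\oplus\g_+$, where $\g_-\subset\operatorname{Hom}(\ell,V)$, $\g_+\subset\operatorname{Hom}(V,\ell)$ and $\g_0$ is block diagonal. The subspace $\ell\oplus\g_-\ell$ is $\g$-invariant, and so is the common kernel of $\g_+$ in $V$. Hence both inclusions are equalities. These two blocks generate $\mathfrak{sl}_n$, and the projector has trace $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}]
Suppose that the envelope is of finite type, and apply Lemma~\ref{power} to the set $U$ of Lemma~\ref{killing}. On the second polydisc take a Killing field $v$ whose $\partial_u$-component $a$ satisfies $a(0)\neq0$. The Killing field $\theta^*v$ extends to the first polydisc. But its $\partial_u$-component is $s^{-1}u^{1-s}a(u^s,y)$, which is unbounded near $0$. This proves the first assertion.

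Now let $G_1^\circ$ be irreducible. Fix $k\geq3$ and apply Lemma~\ref{power} to $U=U_1\cap\dots\cap U_k$. We show that $G_k=L_k$.

\smallskip
\emph{Order one.} Take holomorphic sections of $P_1$ near the two centres. In the coordinates they are invertible matrices. Let $P(u)$ be the value of the first at $(u,0)$, and $Q(u)$ the value of the second at $(u^s,0)$. Put $\Theta=\operatorname{diag}(su^{s-1},1,\dots,1)$. As $\theta$ preserves $P_1$, the matrix $M=Q^{-1}\Theta P$ lies in $G_1$. So the Lie algebra of $G_1$ contains
$$uM^{-1}\dot M=uP^{-1}\dot P+(s-1)P^{-1}E_{11}P-P^{-1}\Theta^{-1}(u\dot QQ^{-1})\Theta P,$$
where the dot denotes $d/du$ and $E_{11}=\operatorname{diag}(1,0,\dots,0)$. We have $u\dot Q=O(u^s)$, $\Theta^{-1}=O(u^{1-s})$ and $\Theta=O(1)$. So the first and third terms are $O(u)$. Letting $u\to0$, we find that the Lie algebra contains $P(0)^{-1}E_{11}P(0)$. By Lemma~\ref{proj}, $G_1=\GL_n$.

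The kernel of $L_k\to\GL_n$ is unipotent. By the Levi--Mostow theorem we may assume, after conjugation, that $G_k$ contains the linear group $\GL_n$. Its Lie algebra is then $\bigoplus_{0\leq j<k}\g^j$, where $\g^j$ is a $\GL_n$-submodule of the space $W_j$ of homogeneous vector fields of degree $j+1$. For $n=1$, $W_j$ is a line. For $n\geq2$, it is the sum of two non-isomorphic irreducible modules: the divergence-free fields and the multiples of the Euler field.

\smallskip
\emph{Order two.} A section of $R_2U/\GL_n$ is a torsion-free connection. So $\sigma_2$ is locally a holomorphic torsion-free connection, modulo tensors of type $\g^1$. Represent it by $\nabla$ and $\nabla'$ near the two centres. The tensor $\theta^*\nabla'-\nabla$ takes values in $\g^1$.

If $\g^1\neq W_1$, then one of the two linear forms
$$\ell=\sum_jC^j_{1j},\qquad \ell=C^1_{11}-2C^2_{12}$$
in the Christoffel symbols vanishes on $\g^1$. Indeed the first vanishes on trace-free tensors. The second, used only for $n\geq2$, vanishes on the tensors $\delta^i_ja_l+\delta^i_la_j$. In either case
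$$\ell(\nabla)=\ell(\theta^*\nabla')=\frac{s-1}{u}+su^{s-1}\,\ell(\nabla')\circ\theta .$$
The left side is bounded near $0$ and the right side is not. Hence $\g^1=W_1$.

\smallskip
\emph{Order three.} If $n\geq2$, then $\g^2$ contains $[x_1^2\partial_1,x_1x_2\partial_2]=x_1^2x_2\partial_2$. This field lies in neither summand, so $\g^2=W_2$. If $n=1$ and $\g^2=0$, then $\sigma_3$ is a holomorphic projective connection. Its coefficients $a,b$ in the two charts satisfy
$$a(u)=\frac{1-s^2}{2u^2}+s^2u^{2s-2}\,b(u^s),$$
the first term being the Schwarzian derivative of $\theta$. This is impossible, so again $\g^2=W_2$.

\smallskip
\emph{Higher orders.} For $j\geq2$, the field $[x_1^2\partial_1,x_1^{j+1}\partial_1]=(j-1)x_1^{j+2}\partial_1$ generates the module $W_{j+1}$. By induction $\g^j=W_j$ for all $j<k$.
\end{proof}

\section{Proof of the main theorem}

We first check that the two families have small envelopes. We then treat the two cases left by Theorem~\ref{list}.

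\begin{lemma}\label{easy}
A virtually fibred map has a non-constant invariant of order one. An exceptional map has a lift that preserves a rational flat torsion-free connection, and its envelope is of finite type.
\end{lemma}

\begin{proof}
By Lemma~\ref{lift} we may work with a lift $g$. If $g$ preserves a fibration $\rho$, then reading $\ker d\rho$ in a frame gives a non-constant invariant map from $R_1X'$ to a Grassmannian.

In the exceptional case write $A=\CC^q/\Lambda$ and $g_A(z)=\lambda z$. The bundle $Y$ is given by line bundles $\mathcal L_1,\dots,\mathcal L_r$, and $g$ by isomorphisms $\mathcal L_i^{\otimes\delta}\simeq g_A^*\mathcal L_i$. Present $\mathcal L_i$ by its Appell--Humbert factor of automorphy, with fibre coordinate $e^{w_i}$. This factor is the exponential of an affine function of $z$. So the coordinates $(z,w)$ define a flat torsion-free connection $\nabla$ on $Y$. By uniqueness of the Appell--Humbert data, $\mathcal L_i^{\otimes\delta}$ and $g_A^*\mathcal L_i$ have the same factor, and the isomorphisms are constants. Thus $g(z,w)=(\lambda z,\delta w+c)$, and $g$ preserves $\nabla$.

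Let $\vartheta_i(z)$ represent a non-zero rational section of $\mathcal L_i$. The functions $t_i=e^{w_i}/\vartheta_i$ are rational, and
$$\nabla dz_j=0,\qquad\nabla\frac{dt_i}{t_i}=-\sum_{j,l}(\partial_j\partial_l\log\vartheta_i)\,dz_j\otimes dz_l .$$
The coefficients are meromorphic and $\Lambda$-periodic, so $\nabla$ is rational. Comparing a frame with a normal chart of $\nabla$ gives a dominant invariant rational map $R_kY\dashrightarrow\GL_n\backslash L_k$. Hence $\dim G_k\leq n^2$.
\end{proof}

\subsection{Reducible isotropy}

\begin{proposition}\label{reducible}
If $G_1^\circ$ is reducible, then $f$ has a lift that is fibred or parabolic.
\end{proposition}

\begin{proof}
The map $f$ induces a rational self-map of the finite \'etale cover $P_1/G_1^\circ$ of $U_1$, and some component of this cover is periodic. On that component, a proper non-zero $G_1^\circ$-invariant subspace defines an invariant distribution. After passing to a lift, we may therefore assume that $f$ preserves a saturated subsheaf $\F\subset T_X$ of corank $c$, with $0<c<n$. We do not assume that $\F$ is integrable.

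The field of rational first integrals of $\F$ is stable under $f^*$ and has transcendence degree at most $c$. If it is larger than $\CC$, then $f$ is fibred. So assume that it is $\CC$.

\smallskip
\emph{Only finitely many prime divisors are tangent to $\F$.} This is the argument of Darboux and Jouanolou \cite{Jo}. Work on a resolution, and fix a basis $(v_j)$ of $\F$ over $\CC(X)$. Suppose that there are infinitely many tangent divisors, and discard the poles of the $v_j$. Every homologically trivial combination of the remaining ones is the residue of a closed logarithmic $1$-form $\eta$. The poles of $\eta(v_j)$ are bounded by those of $v_j$, so these functions lie in a fixed finite-dimensional space. Thus an infinite-dimensional space of closed forms annihilates $\F$. Among them there is a relation $\eta=\sum a_i\eta_i$, with the $\eta_i$ independent over $\CC(X)$ and some $a_i$ non-constant. Its Lie derivative along $v_j$ gives $v_j(a_i)=0$, a contradiction.

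\smallskip
\emph{A logarithmic form of degree zero.} Let $\omega$ be a decomposable rational $c$-form defining $\F$. Then $f^*\omega=h\omega$ with $h\in\CC(X)^*$. For a prime divisor $E$ with local equation $u$, let $w_E$ be the order along $E$ of $\omega$ as a section of $\Omega^c(\log E)$. If $E$ is not tangent to $\F$, then $w_E=\operatorname{ord}_E\omega$ and $u^{-w_E}\omega$ has zero residue. If $E$ is tangent, then $w_E=\operatorname{ord}_E\omega+1$ and this residue is non-zero.

At a general point of $E$ we can write $f=(u^e,y)$. So $f^*$ sends the standard basis of $\Omega^c(\log f(E))$ to that of $\Omega^c(\log E)$, up to non-zero constants. This has two consequences. First, $E$ is tangent if and only if $f(E)$ is, so all tangent divisors lie in $B$. Second, the divisor $D=\sum w_EE$ satisfies $f^*D=D+\operatorname{div}h$, so $\deg D=0$.

Put $\T=T_X(-\log B)$. Multiplication by $\omega$ embeds the sheaf $\mathcal O(D)$, of degree zero, in $(\bigwedge^c\T)^\vee$.

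\smallskip
\emph{The positive part of $\T$.} We take slopes with respect to $H$ and ignore subsets of codimension two. In characteristic zero, Harder--Narasimhan filtrations commute with finite pull-back, and tensor products of semistable sheaves are semistable \cite[Ch.~3]{HL}. Let $\T_+$ be the largest term of the filtration of $\T$ whose graded pieces all have positive slope. The subsheaf $\mathcal O(D)$ shows that $\T_+\neq\T$.

Suppose that $\T_+=0$. Then $\deg(K_X+B)=-\deg\T\geq0$. In the ramification formula
$$K_X+B\sim f^*(K_X+B)+R,\qquad R=\sum_{E\not\subset B}(e_1(E)-1)E,$$
we get $\deg R=(1-d)\deg(K_X+B)\leq0$. So $R=0$, and $f$ is parabolic with $\nu=1$.

Suppose that $\T_+\neq0$. The morphism $df:\T\to f^*\T$ sends $\T_+$ into $(f^*\T)_+=f^*\T_+$. So $\T_+$ defines an invariant distribution. The bracket $\bigwedge^2\T_+\to\T/\T_+$ vanishes, since the slopes of its source are positive and those of its target are not. The saturation of $\T_+$ in $T_X$ is thus a foliation. Its minimal slope is positive, because each of its torsion-free quotients contains a quotient of $\T_+$ of the same rank. By the theorem of Bogomolov and McQuillan, a foliation of positive minimal slope is algebraically integrable (\cite{BM}; or \cite[Theorem~1.1]{CP}, applied on a resolution). Its field of first integrals has transcendence degree $n-\operatorname{rank}\T_+$ and is stable under $f^*$. So $f$ is fibred.
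\end{proof}

\subsection{Parabolic maps}

\begin{proposition}\label{unif}
A parabolic map is exceptional.
\end{proposition}

We need three lemmas. The first plays the role of the K{\oe}nigs linearization in \cite{Ca}.

\begin{lemma}\label{contract}
Let $O=f^{-1}(O)$ be a dense Zariski open set, with a complex orbifold structure for which $f:O\to O$ is an orbifold covering. Assume that the isotropy is trivial on a dense Zariski open set $O^\circ$. Let $\varpi:\widetilde O\to O$ be the universal orbifold covering.
\begin{enumerate}
\item[(i)] Let $p\in O^\circ$ be a repelling fixed point, and $N$ the lift of $f$ to $\widetilde O$ that fixes a point $\tilde p$ over $p$. Then $N$ is an automorphism, $N^{-m}\to\tilde p$ locally uniformly, and $\widetilde O$ is a manifold.
\item[(ii)] A proper Zariski closed subset $C\subset O$ with $f^{-1}(C)\subset C$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
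(i) The map $f\circ\varpi$ is also a universal covering, so $N$ is an automorphism. The maps $\chi_m=\varpi\circ N^{-m}$ satisfy $f^m\circ\chi_m=\varpi$. By Lemma~\ref{normal}, applied in orbifold charts, they form a normal family. They tend to $p$ near $\tilde p$, hence everywhere. For large $m$, the map $N^{-m}$ therefore sends a given connected compact set containing $\tilde p$ into the sheet through $\tilde p$ over a small ball around $p$. In particular every point of $\widetilde O$ has trivial isotropy.

(ii) By Theorem~\ref{rep} we can apply (i) to an iterate, with $p\notin C$. Every point of $O$ then has a sequence of iterated preimages tending to $p$, so it is not in $C$.
\end{proof}

\begin{lemma}\label{nilp}
A parabolic map has a lift $(X',g)$ with a smooth dense Zariski open set $Y=g^{-1}(Y)$, such that $g$ is \'etale on $Y$, $g$ has a repelling fixed point in $Y$, and $\pi_1(Y)$ is finitely generated, torsion-free and nilpotent.
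\end{lemma}

\begin{proof}
\emph{The orbifold.} Let $\Delta$ be the union of the divisors with $\nu>1$. Extend $\nu$ by $1$ to germs of analytic hypersurfaces not contained in $\Delta$. Consider a finite surjective map from a normal germ to $(X,x)$, where $x\notin B$. Call it \emph{subordinate} if its ramification index along each hypersurface divides the value of $\nu$ on the image. Call it a \emph{chart} if its source is smooth and these numbers are always equal.

Take a chart and a subordinate germ at $x$. Each component of their normalized fibre product is unramified in codimension one over the chart, by Abhyankar's lemma. By purity of the branch locus it is isomorphic to the chart. So a chart factors through every subordinate germ. In particular charts are unique and Galois.

If $c$ is a chart at $x$, then $f\circ c$ is a chart at $f(x)$. Conversely the germ of $f$ at $x$ is subordinate, so a chart at $f(x)$ factors as $f\circ c$, and $c$ is then a chart at $x$. Let $S$ be the union of $B$ and the set of points without a chart. We have $f^{-1}(S)=S$ and $S\subset X_{\rm sing}\cup B\cup\Delta$. Since $f$ is open, the Zariski closure of $S$ is also totally invariant. Its complement $O$, with these charts, satisfies the hypotheses of Lemma~\ref{contract}, with $O^\circ=O\cap X_{\rm reg}\setminus\Delta$.

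Replace $f$ by an iterate and take $p,\tilde p,N$ as in that lemma. The deck group $\Gamma$ of $\varpi$ is a quotient of $\pi_1(O^\circ)$, so it is finitely generated. The formula $\varphi(\gamma)=N\gamma N^{-1}$ defines an endomorphism of $\Gamma$.

\smallskip
\emph{Polynomial growth.} We adapt Franks' argument for expanding maps (see \cite{Gr}). Let $\Omega$ be the sheet through $\tilde p$ over a small ball around $p$. A map $a=N^{-m}\gamma N^m$, with $\gamma\in\Gamma$ and $m\geq0$, satisfies $f^m\circ\varpi\circ a=f^m\circ\varpi$. By Lemma~\ref{normal} the maps $\varpi\circ a$ are equicontinuous at $\tilde p$. So $\tilde p$ has a connected neighbourhood $V\subset\Omega$ such that, for all these maps,
$$a(\tilde p)\in V\ \Longrightarrow\ a(V)\subset\Omega .$$
Choose $l$ with $\Omega\subset N^l(V)$, and put $\Gamma(m)=\{\gamma\in\Gamma:\gamma\tilde p\in N^m(V)\}$. The implication above gives $\Gamma(m)\Gamma(m)\subset\Gamma(m+l)$. The map $\gamma\mapsto\varpi(N^{-m}\gamma\tilde p)$ is an injection of $\Gamma(m)$ into $f^{-m}(p)$, so $|\Gamma(m)|\leq d^{nm}$.

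A finite symmetric generating set containing $1$ lies in some $\Gamma(m_0)$. So at most $d^{n(m_0+jl)}$ elements have length at most $2^j$, and $\Gamma$ has polynomial growth. By Gromov's theorem \cite{Gr}, it has a nilpotent subgroup of some finite index $i$, which we may take torsion-free.

\smallskip
\emph{The cover.} Let $\Gamma'$ be the intersection of all subgroups of $\Gamma$ of index at most $i$. It has finite index, it is torsion-free and nilpotent, and $\varphi(\Gamma')\subset\Gamma'$. The manifold $Y=\widetilde O/\Gamma'$ is finite over $O$ and \'etale over $O^\circ$. By the Riemann existence theorem, it is the preimage of $O$ in the normalization $X'$ of $X$ in a finite extension of $\CC(X)$. The map $N$ induces an \'etale self-map $g$ of $Y$ over $f$. Its graph is an irreducible component of the algebraic set $\{(y,y'):\pi(y')=f(\pi(y))\}$. So $g$ is algebraic, and it extends to a lift on $X'$.
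\end{proof}

The last lemma is a standard computation of weights.

\begin{lemma}\label{weights}
Let $g$ be an endomorphism of a normal projective variety $X'$ with $g^*H\simeq H^{\otimes d}$, $H$ ample and $d\geq2$. Let $Y=g^{-1}(Y)$ be a smooth dense Zariski open set, and $\alpha:Y\to A$ the restriction of the Albanese map of a smooth compactification. The eigenvalues of $g$ on $H_1(A,\CC)$ have modulus $d^{1/2}$. Some iterate $g^j$ acts as $d^j$ on the kernel of the surjection $H_1(Y,\QQ)\to H_1(A,\QQ)$.
\end{lemma}

\begin{proof}
Take a resolution $\widehat Y\to X'$ that is an isomorphism over $Y$, with normal crossing boundary. Let $\kappa$ be the pull-back of a Fubini--Study form in the class of $H$, and let $n=\dim X'$. The formula $\|\eta\|^2=\int i\eta\wedge\bar\eta\wedge\kappa^{n-1}$ defines a norm on the holomorphic $1$-forms of $\widehat Y$. The form $g^*\kappa$ is smooth on $\widehat Y$ and cohomologous to $d\cdot\kappa$. A change of variables gives $d^{n-1}\|g^*\eta\|^2=d^n\|\eta\|^2$, which proves the first assertion.

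By the Gysin sequence, residues identify $H^1(Y,\QQ)/H^1(\widehat Y,\QQ)$ with the homologically trivial combinations of boundary divisors. By the negativity lemma, such a combination is zero if it is contracted in $X'$. So the residues along the prime divisors $E$ of $X'$ contained in $X'\setminus Y$ already determine the class. These divisors have finite backward orbits. Hence, for some $j$, they all satisfy $(g^j)^*E=d^jE$, and $g^j$ multiplies the residues by $d^j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unif}]
Take $X',g,Y$ as in Lemma~\ref{nilp}, and let $H$ and $d$ now refer to $g$. Let $p\in Y$ be a repelling fixed point. We use Lemma~\ref{contract} for $Y$, with universal cover $\widetilde Y$, deck group $\Gamma=\pi_1(Y)$ and $\varphi(\gamma)=N\gamma N^{-1}$.

Normalize the Albanese map $\alpha:Y\to A=\CC^q/\Lambda$ by $\alpha(p)=0$. Then $\alpha\circ g=g_A\circ\alpha$ for an endomorphism $g_A$ of $A$. By Lemma~\ref{weights} it is an isogeny with expanding linear part $\lambda$. The lift $\tilde\alpha:\widetilde Y\to\CC^q$ that vanishes at $\tilde p$ satisfies $\tilde\alpha\circ N=\lambda\tilde\alpha$. It is equivariant for the surjection $\Gamma\to\Lambda$.

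\smallskip
\emph{Step 1: the grading.} Let $\n$ be the Lie algebra of the real Malcev completion of $\Gamma$ \cite[Ch.~II]{Ra}. Then $\varphi$ induces an automorphism of $\n$ with
\begin{equation}\label{det}
|\det\varphi|=[\Gamma:\varphi(\Gamma)]=d^n .
\end{equation}
Write $\n=\bigoplus\n_w$, where the eigenvalues of $\varphi$ on $\n_w$ have modulus $d^w$. We have $[\n_w,\n_{w'}]\subset\n_{w+w'}$. By Lemma~\ref{weights}, the only possible weights of $\n/[\n,\n]=H_1(Y,\RR)$ are $1/2$ and $1$. It follows that
$$\n=\n_{1/2}\oplus\n_{\geq1},\qquad \dim\n_{1/2}=2q,\qquad \n_{\geq1}=\ker(\n\to\Lambda\otimes\RR).$$
Let $Z$ be the group of central elements of $\Gamma$ with trivial image in $\Lambda$, and let $r$ be its rank. It is a lattice in the intersection $\z$ of $\n_{\geq1}$ with the centre of $\n$. Thus $\varphi(Z)\subset Z$, and
\begin{equation}\label{index}
[Z:\varphi(Z)]\geq d^r,\quad\text{with equality only if }\z\subset\n_1 .
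\end{equation}

\smallskip
\emph{Step 2: the torus.} As in \cite{MYY}, the torus comes from a growing sequence of finite groups of deck transformations. The groups $Z_m=N^{-m}ZN^m$ increase with $m$; let $Z_\infty$ be their union. The group $Z_m$ is central in $N^{-m}\Gamma N^m\supset\Gamma$, and it preserves $\tilde\alpha$. Moreover $Z_m\cap\Gamma=Z$, since $\varphi(\z)=\z$. So the finite group $Z_m/Z$ acts faithfully on $Y$, by deck transformations of $g^m$ that preserve $\alpha$. These are algebraic. They extend to $X'$ by normality, and they preserve the numerical class of $H$ because they preserve $(g^m)^*H$.

The automorphisms of $X'$ that preserve an ample numerical class form an algebraic group. Those that also preserve $Y$ and $\alpha$ form a closed subgroup. It is affine by the Nishi--Matsumura theorem: a connected algebraic group that acts faithfully on a smooth variety, and trivially on its Albanese variety, is affine \cite{Br}. Let $T$ be the Zariski closure of $Z_\infty/Z$ in this subgroup. It is commutative with dense torsion, hence diagonalizable.

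The pairs $(t,t')\in T\times T$ with $g\circ t=t'\circ g$ form a closed subgroup. Both projections are surjective, because conjugation by $N$ is a bijection of $Z_\infty$. The first is injective, because $g$ is surjective. So this subgroup is the graph of a surjective endomorphism $\varphi_T$, which induces a bijection of $T/T^\circ$. As $\varphi_T^m$ kills $Z_m/Z$, we get $Z_\infty/Z\subset T^\circ$. Hence $T$ is a torus. Let $r'$ be its dimension.

The action of $T$ is faithful, hence generically free. Since $g$ is \'etale and $\varphi_T$ is an isogeny, the closed set of points of $Y$ with infinite stabilizer is totally invariant. By Lemma~\ref{contract}(ii), all stabilizers are finite.

\smallskip
\emph{Step 3: the dimension count.} The orbit $T\cdot p$ is a torus, on which $g$ acts as an isogeny. An isogeny is proper, so this orbit is totally invariant in the normalization of its closure. If $r'>0$, Lemma~\ref{weights} applies to it, with trivial Albanese variety. So in all cases $\varphi_T^j(t)=t^{d^j}$ for some $j\geq1$. Consequently
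$$d^{r'}=|\ker\varphi_T|\geq[Z_1:Z]=[Z:\varphi(Z)]\geq d^r .$$

The action of $T$ lifts to an action of the vector group $\operatorname{Lie}T$ on $\widetilde Y$, which commutes with $\Gamma$ and preserves $\tilde\alpha$. So the lattice $\ker(\exp)\subset\operatorname{Lie}T$ acts through a homomorphism to $Z$. This homomorphism is injective. Indeed, if $\xi$ acts trivially, then so does $N^{-jm}\xi N^{jm}=d^{-jm}\xi$, and these elements cannot all lie in $\ker(\exp)$ unless $\xi=0$. Therefore $r'\leq r$.

We conclude that $r'=r$ and, by \eqref{index}, that $\z\subset\n_1$. The non-zero piece of $\n$ of highest weight is central, so its weight is at most $1$. Hence $\n=\n_{1/2}\oplus\n_1$ and $\z=\n_1$. Now \eqref{det} gives $n=q+r$.

\smallskip
\emph{Step 4: the bundle.} The map $\alpha$ is dominant \cite{MZ}; we recall why. The closure $W$ of its image generates $A$, and $g_A(W)=W$. Let $A_0$ be the identity component of the stabilizer of $W$. By Ueno's theorem $W/A_0$ is a point or is of general type, so its dominant self-maps have finite order. An iterate of $g_A$ is then the identity on $A/A_0$. As $\lambda$ is expanding, $A_0=A$.

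The critical locus of $\alpha$ is therefore a proper closed subset. It is totally invariant, hence empty. So $\alpha$ is smooth of relative dimension $r$, and the $T$-orbits are open in its fibres.

The relation $\tilde\alpha\circ N=\lambda\tilde\alpha$ shows that $\tilde\alpha$ is surjective. Its fibres are connected: $N^{-m}$ carries two points of a fibre into one fibre of a small submersion chart around $\tilde p$. Since $\Gamma\to\Lambda$ is onto, the fibres of $\alpha$ are connected too. So each of them is a single orbit.

Finally, let $t\in T$ fix $y\in Y$. It has finite order and acts trivially on $\ker d_y\alpha$ and on $T_yY/\ker d_y\alpha$. So it acts trivially on $T_yY$, and by Cartan's linearization $t=1$. Thus $\alpha$ is a principal $T$-bundle, and $g^j$ has the required form.
\end{proof}

\subsection{Conclusion}

If the envelope is of finite type, then $f$ is parabolic by Theorem~\ref{list}. If $f$ is parabolic, it is exceptional by Proposition~\ref{unif}. If $f$ is exceptional, its envelope is of finite type by Lemma~\ref{easy}. This proves (b), and shows that exceptional maps and parabolic maps are the same.

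Suppose that the envelope is non-trivial and that $f$ is not exceptional. Then no lift of $f$ is parabolic. By Theorem~\ref{list} the group $G_1^\circ$ is reducible, and by Proposition~\ref{reducible} the map $f$ is virtually fibred. The converse follows from Lemma~\ref{easy}, since an envelope of finite type is non-trivial. This proves (a).\qed

\section{Consequences and remarks}

\begin{corollary}
For $n\geq2$ the following are equivalent:
\begin{enumerate}
\item the envelope of $f$ is non-trivial;
\item $f$ is virtually fibred, or has a lift that is an isogeny of an abelian variety;
\item $f$ has a non-constant differential invariant of order one.
\end{enumerate}
\end{corollary}

\begin{proof}
If $f$ is exceptional with $r\geq1$, its lift preserves the fibration $Y\to Y/\CC^*$. So (1) implies (2). An isogeny preserves the constant line field given by an eigenvector of its differential. With Lemmas~\ref{lift} and~\ref{easy}, this shows that (2) implies (3). That (3) implies (1) is clear.
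\end{proof}

\begin{corollary}\label{generic}
Let $f$ be an endomorphism of $\PP^n$ of degree $d\geq2$, with $n\geq2$. If the envelope of $f$ is non-trivial, then $f$ has a periodic subvariety of dimension strictly between $0$ and $n$. In particular, a very general $f$ has a trivial envelope.
\end{corollary}

\begin{proof}
Suppose that a lift $g$ preserves a fibration $\rho$. Take a repelling periodic point of $g$ at which $\rho$ is a submersion. The leaf of $\ker d\rho$ through this point has a periodic Zariski closure, and its image in $\PP^n$ is periodic of the same dimension.

Otherwise $f$ is parabolic. Since $f$ is ramified along some divisor, $B\cup\Delta$ is non-empty. This finite union of hypersurfaces is mapped into itself, so it has a periodic component.

For very general $f$, the only periodic subvarieties are points and $\PP^n$, by \cite[Theorem~1.2]{Fa}.
\end{proof}

At a repelling fixed point of $X_{\rm reg}$, the Poincar\'e--Dulac theorem gives a holomorphic map $\Psi:\CC^n\to X$, invertible near $0$, with $f\circ\Psi=\Psi\circ N$. Here $N$ is a triangular polynomial automorphism, so its iterates have bounded degree.

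\begin{corollary}
Suppose that $f$ is neither virtually fibred nor exceptional, and let $x_1,\dots,x_n$ be a transcendence basis of $\CC(X)$. Then the functions $x_i\circ\Psi$ and all their partial derivatives are algebraically independent over $\CC(z_1,\dots,z_n)$.
\end{corollary}

\begin{proof}
We have $K_k=\CC$. By Amerik and Campana \cite[Th\'eor\`eme~4.1]{AC}, a dominant rational map without non-constant invariants has Zariski dense very general orbits. Since $R_kf$ commutes with $L_k$, every frame over almost every point of $X$ has a dense orbit.

Let $\psi_k(z)$ be the $k$-jet of $u\mapsto\Psi(z+u)$, where it is invertible, and let $V_k\subset R_kX$ be the Zariski closure of the image of $\psi_k$. We have
$$R_kf^m(\psi_k(z))=\psi_k(N^mz)\cdot j_k\bigl(u\mapsto N^m(z+u)-N^m(z)\bigr).$$
The last factor is the jet of a polynomial map of bounded degree. It lies in a subvariety of $L_k$ of dimension at most $c$, with $c$ independent of $k$. Choosing $z$ so that $\psi_k(z)$ has a dense orbit, we get $\operatorname{codim}V_k\leq c$. So the transcendence degree over $\CC(z)$ of the derivatives of order at most $k$ differs from their number by at most $c+n$.

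Suppose that they satisfy a relation. Take one of minimal order $k_0$, and of minimal degree among those. Its $j$-th derivative in $z_1$ is affine in the derivatives of order $k_0+j$, with a coefficient that does not vanish on $\Psi$. So the difference grows at each order, a contradiction.
\end{proof}

\medskip
\noindent 1 -- Neither family contains the other. Let $R$ be a rational map of $\PP^1$ with an infinite critical orbit. Then $R\times R$ is fibred and is not parabolic, so its envelope is non-trivial and is not of finite type. In the other direction, multiplication by $2$ on a simple abelian surface is exceptional. It has no periodic curve, since all the curves on this surface have geometric genus at least two. By the proof of Corollary~\ref{generic}, it is not virtually fibred.

\medskip
\noindent 2 -- In the first of his closing remarks, Casale \cite{Ca} suggests that the envelopes of integrable maps in higher dimension should come from groups of affine transformations. By (b) and Lemma~\ref{easy}, this holds on a finite cover for every polarized endomorphism whose envelope is of finite type.

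\medskip
\noindent 3 -- We have not computed the exact envelope of a virtually fibred map. The proofs also use the polarization throughout, so they do not apply to birational maps or to correspondences.

\end{document}
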